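\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cd}{cd}

\title{The Diophantine dimension of perfectoid fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

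\begin{abstract}
We show that a perfectoid field with algebraically closed residue field is $C_i$ exactly when its tilt is, and exactly when its cohomological dimension is at most $i$. The same holds for pseudo-finite residue fields, provided the value group is not divisible. The tilt is otherwise arbitrary, the degree is unbounded, and no auxiliary extension of $\Q_p$ is needed. In characteristic $p$, we extend Greenberg's theorem to all perfectoid fields and prove the Lang-Manin conjecture for those with algebraically closed residue field.
\end{abstract}

\maketitle

\section{Introduction}
Recall that a field is $C_i$ if each form of degree $d\geq 1$ in more than $d^i$ variables over it has a non-trivial zero, and $C_i(d)$ if this holds in degrees at most $d$. The least $i\in\N$ for which a field is $C_i$ is its \emph{Diophantine dimension}. A field is \emph{geometrically $C_1$} if all smooth projective separably rationally connected varieties over it have rational points. According to the Lang-Manin conjecture, all $C_1$ fields have this property.

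\subsection*{The theorems of Lang, Greenberg and Kartas}
Lang \cite{Lang} proved that a complete discretely valued field with algebraically closed residue field is $C_1$. Greenberg \cite{Gre} proved that $k(\!(t)\!)$ is $C_{j+1}$ when $k$ is $C_j$. Both proofs expand the unknowns in powers of a uniformizer and compare the number of digits with the number of equations.

A perfectoid field has no uniformizer, and it need not come from any one-dimensional object. For instance, take a variety $V$ over $\ol\F_p$ and a valuation on its function field with residue field $\ol\F_p$ and value group $\Z[1/p]$. The completed perfection is a perfectoid field. Its cohomological dimension is $1$, but Tsen's theorem only says that it is $C_{\dim V}$. The extra dimensions are hidden in immediate extensions, where counting digits does not help.

A perfectoid field $K$ and its tilt $K^\flat$ have the same Galois group, and one would like to know whether they have the same Diophantine dimension. Using the model theory of \cite{JK} and \cite{Kuh}, Kartas obtained the following asymptotic answer for two particular tilts.

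\begin{Theorem}[Theorems 1.1 and 1.2 \cite{K2}]
Let $d\in\N$. There is a finite totally ramified extension $E/\Q_p$ such that all untilts of $\F_p(\!(t^{1/p^\infty})\!)$ containing $E$ are $C_2(d)$. There is also a finite extension $E/\Q_p^{ur}$ such that all untilts of $\ol\F_p(\!(t^{1/p^\infty})\!)$ containing $E$ are geometrically $C_1$ up to dimension $d$.
\end{Theorem}

More recently, Gambardella-Kartas \cite{GK} lifted the $C_i$ property from many residue fields to tame fields of equal characteristic. Our aim is to treat perfectoid fields with arbitrary defect, in either characteristic.

\subsection*{Main results}
For a valued field $K$ with value group $\Gamma$, put
$$r(K)=\sup_{\ell\text{ prime}}\dim_{\F_\ell}\Gamma/\ell\Gamma .$$
A field is PAC if each geometrically integral variety over it has a rational point. Pseudo-finite fields and infinite algebraic extensions of $\F_p$ are examples.

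\begin{thm}\label{main}
Let $K$ be a perfectoid field with residue field $k$, and let $i\geq 1$ satisfy $r(K)\leq i$.
\begin{enumerate}[label=(\roman*)]
\item If $k$ is algebraically closed, then $K$ is $C_i$.
\item If $k$ is PAC, then $K$ is $C_{i+1}$.
\item If $K$ has characteristic $p$ and $k$ is $C_j$, then $K$ is $C_{i+j}$.
\end{enumerate}
\end{thm}

Thus the field attached to $V$ above is $C_1$, whatever the dimension of $V$. Comparing with diagonal forms and norm forms, we obtain an exact transfer principle.

\begin{thm}\label{transfer}
Let $K$ be a perfectoid field. Suppose either that its residue field is algebraically closed, or that its residue field is pseudo-finite and its value group is not divisible. Then, for all $i\in\N$,
$$K\text{ is }C_i\iff K^\flat\text{ is }C_i\iff \cd(K)\leq i .$$
\end{thm}

For rationally connected varieties we prove the following.

\begin{thm}\label{LM}
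A perfectoid field of characteristic $p$ with algebraically closed residue field is $C_1$ if and only if it is geometrically $C_1$.
\end{thm}

We also show that the two theorems of Kartas hold, with the same $E$, for every perfectoid field $K\supseteq E$ with the appropriate residue field and $r(K)\leq 1$ (Corollary \ref{kartas}).

We do not settle the transfer problem in full. In mixed characteristic, our method does not reach general $C_j$ residue fields. For finite residue fields it gives zero-cycles of degree one in the expected range, rather than points (Corollary \ref{finite}). Nor do we prove the Lang-Manin conjecture in mixed characteristic. None of our results depends on the conjecture about degenerations assumed in Theorem 1.3 of \cite{K2}; see Remark \ref{conj}.

\subsection*{Leitfaden}
The proof of Theorem \ref{main} has three steps.

\subsubsection*{Step 1: Galois-fixed valuations give rational points}
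On a curve over a perfectoid field, a Galois-fixed point of a semistable reduction lifts to a rational point, unless Galois interchanges two branches through it. This follows from almost purity and Newton's method. Adding one variable at a time, we get an embedding lemma (Proposition \ref{embed}) modelled on the one of Jarden-Kiehne for PAC fields, see \S 20.2 \cite{FJ}. Reduction to curves plays a similar role in the work of Kuhlmann \cite{Kuh} and Temkin \cite{Tem2}.

\subsubsection*{Step 2: Reduction to standard fields}
A \emph{standard} field is built from an $i$-dimensional regular ring with a monomial valuation. Its Galois group solves embedding problems with $p$-group kernel surjectively, so it can imitate any finite amount of wild ramification of $K$. Applying the embedding lemma in both directions, we find that $K$ is existentially closed in an ultraproduct of standard fields (Theorem \ref{reduction}). This step removes the hidden dimensions.

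\subsubsection*{Step 3: Counting digits}
Over a standard field, Lang's count applies and gives (i). For (ii), we need a solution which is fixed by Galois. In characteristic $0$, Koll\'ar \cite{Kol} finds invariant subvarieties by means of log canonical centers. We work instead with families of arcs, in the spirit of Musta\c{t}\u{a} \cite{Mus}. We place the conjugates of a family at distinct points of a line and let the points collide, as in the fusion of Beilinson-Drinfeld \cite{BD}. Repeating this produces an invariant valuation in the limit. A related averaging of valuations appears in \cite{XZ}.

\subsection*{Organization of the paper}
The three steps are carried out in \S\ref{model}, \S\ref{standard} and \S\ref{Ci}. The theorems above are deduced in \S\ref{proofs} and \S\ref{RC}.

\section{Model theory of perfectoid fields}\label{model}

\subsection{Preliminaries}
Our valued fields have residue characteristic $p>0$. We write $\Oo_K$, $\mathfrak m_K$, $\Gamma$ and $k$ for the valuation ring, maximal ideal, value group and residue field of $(K,v)$. The residue field of another valued field $F$ is written $Fv$. For a vector $x$, we put $v(x)=\min_l v(x_l)$. Square brackets denote Teichm\"uller representatives. When $K$ is henselian, $G_K\supseteq I_K\supseteq P_K$ are its absolute Galois group, inertia group and wild inertia group. Homomorphisms of profinite groups are continuous.

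\begin{fact}[see \cite{KPR}]\label{ram}
Let $K$ be henselian. Then $P_K$ is the unique Sylow $p$-subgroup of $I_K$. Sending $\sigma$ to the character $v(c)\mapsto\ol{\sigma c/c}$ identifies $I_K/P_K$ with $\Hom(\Q\Gamma/\Gamma,\ol k^\times)$. Moreover $G_K/P_K\cong (I_K/P_K)\rtimes G_k$, where $G_k$ acts through the cyclotomic character.
\end{fact}

\begin{fact}[\S 3 and \S 5 \cite{Sch}]\label{perf}
Let $K$ be perfectoid. Then $K$ and $K^\flat$ have the same value group and the same perfect residue field, and $G_K\cong G_{K^\flat}$ over $G_k$. Each finite extension $L/K$ is perfectoid and satisfies $\mathrm{Tr}(\mathfrak m_L)=\mathfrak m_K$.
\end{fact}

In particular $\cd_p(G_K)\leq 1$. This says that homomorphisms from $G_K$ lift along any surjection with pro-$p$ kernel, and it suffices to check this for finite groups (I, \S 3.4 \cite{Ser}). The condition is therefore inherited by ultrapowers of $K$.

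\begin{fact}[Moret-Bailly \cite{MB}]\label{MB}
Let $K$ be a perfect henselian field with $\Gamma\subseteq\R$ non-trivial. If a form $f$ of degree $d$ in $n$ variables is anisotropic over $K$, then there is $C\in\Gamma$ such that
\begin{equation}\label{ineq}
v(f(x))\leq d\,v(x)+C\qquad\text{for all }x\in K^n\setminus\{0\}.
\end{equation}
\end{fact}

This is the approximation theorem of \cite{MB}, applied to the projective hypersurface $f=0$ over $\Oo_K$.

\begin{fact}[Temkin \cite{Tem1}]\label{stable}
Let $\Oo$ be a valuation ring with algebraically closed fraction field, and let $\Cc_0$ be a flat proper $\Oo$-curve with smooth generic fiber. Among the semistable models of the generic fiber which dominate $\Cc_0$, there is a unique minimal one.
\end{fact}

Finally, every structure has arbitrarily saturated ultrapowers (\S 6.1 \cite{CK}), and an ultrapower of an ultraproduct is an ultraproduct of the same factors.

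\subsection{Rational points on curves}

\begin{lem}\label{curve}
Let $K$ be an ultraproduct of perfectoid fields, and let $C$ be a smooth projective geometrically connected $K$-curve. Let $\Cc$ be a proper semistable model of $C_{\ol K}$ to which the action of $G_K$ extends. Suppose that $G_K$ fixes a point $c\in\Cc(\ol k)$ and, if $c$ is a node, each of the two branches at $c$. Then infinitely many points of $C(K)$ specialize to $c$.
\end{lem}

\begin{proof}
The model, the action, the point and the branches are defined over a finite Galois extension $L/K$, with group $G$ say. These data are finitely presented, so they descend to almost all factors. By \L o\'s's theorem, we may assume that $K$ is perfectoid. By the implicit function theorem, it is then enough to find one point. We write the valuation multiplicatively in this proof.

The formal fiber of $c$ is an open disc or an open annulus over $L$ (\S 2 \cite{BL}). In a coordinate $z$, the action of $G$ on its $L$-points has the form
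$$\sigma*z=\phi_\sigma(\sigma z),$$
where $\phi_\sigma$ is an analytic automorphism. We look for a fixed point.

Suppose first that the formal fiber is an annulus. Since $\phi_\sigma$ preserves both ends, we have $\phi_\sigma(z)=c_\sigma z(1+h_\sigma(z))$ with $|c_\sigma|=1$ and $|h_\sigma(z)|<1$. The elements $[\ol{c_\sigma}]\in L^\times$ form a cocycle. By Hilbert 90, there is $z_0\in L^\times$ with $[\ol{c_\sigma}]\,\sigma z_0=z_0$ for all $\sigma$. As $|K^\times|$ is dense, we may multiply $z_0$ by an element of $K^\times$ so that it lies in the annulus. The open disc $|z-z_0|<|z_0|$ is then stable under $G$.

We may thus assume that $G$ acts on the open unit disc, with $\phi_\sigma\in\Oo_L[\![z]\!]$. Write
$$\sigma*z=a_\sigma+b_\sigma\,\sigma z+O(|z|^2),\qquad \rho=\max_\sigma|a_\sigma|<1,$$
where $O(\delta)$ denotes an element of absolute value at most $\delta$. Note that
$$a_{\sigma\tau}=\sigma*a_\tau=a_\sigma+b_\sigma\,\sigma a_\tau+O(\rho^2).$$
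By Fact \ref{perf}, there is $e\in L$ with $\mathrm{Tr}(e)=1$ and $\theta:=|e|^2\rho<1$. Necessarily $|e|\geq1$. Put $z_1=\sum_\tau\tau(e)a_\tau$. Then $|z_1|\leq|e|\rho<1$ and
$$\sigma*z_1=\sum_\tau\sigma\tau(e)\,(a_\sigma+b_\sigma\,\sigma a_\tau)+O(\theta\rho)=z_1+O(\theta\rho).$$
Moving the origin to $z_1$ therefore multiplies $\rho$ by a factor of at most $\theta$. We repeat this with the same $e$. Since $L$ is complete, the successive origins converge to a fixed point.
\end{proof}

\subsection{An embedding lemma}
The action on $\Omega$ in the next statement need not be faithful.

\begin{prop}\label{embed}
Let $\Omega$ be an algebraically closed valued field and $K$ an $|\Omega|^+$-saturated ultraproduct of perfectoid fields. Suppose that $G_K$ acts on $\Omega$, preserving the valuation, with open stabilizers. Let $\Omega_0\subseteq\Omega$ be a stable algebraically closed subfield. Suppose we are given:
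\begin{enumerate}[label=(\roman*)]
\item an equivariant embedding of valued fields $\iota_0:\Omega_0\to\ol K$;
\item an equivariant embedding $\ol\iota:\Omega v\to\ol k$ extending the one induced by $\iota_0$.
\end{enumerate}
Then $\iota_0$ extends to an equivariant embedding of valued fields $\Omega\to\ol K$ inducing $\ol\iota$.
\end{prop}

\begin{proof}
All orbits are finite, so $\Omega$ is algebraic over its fixed field. By Zorn's lemma, we may assume that $\Omega$ is the algebraic closure of $\Omega_0(z)$, with $z$ fixed and transcendental over $\Omega_0$.

Let $T\subseteq\Omega$ be a finite stable set containing $z$. We claim that $\iota_0$ extends to an equivariant ring homomorphism $\Omega_0[T]\to\ol K$ which sends each $g\in T\cap\Oo_\Omega$ to an element of $\Oo_{\ol K}$ with residue $\ol\iota(\ol g)$.

The claim suffices. Indeed, the image of $g$ must lie in the finite extension of $K$ cut out by its stabilizer, and this extension is interpretable in $K$. By saturation, we get a homomorphism with the same properties on all of $\Omega$. It preserves the valuation ring and its maximal ideal, so it is an embedding of valued fields.

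Let $C$ be the smooth projective $\Omega_0$-curve with function field $\Omega_0(T)$. After enlarging $T$ inside this field, the map $C\to(\mathbb P^1)^T$ is a closed immersion. Apply Fact \ref{stable} to the closure of $C$ over $\Oo_{\Omega_0}$. We get a semistable model $\Cc$ on which each $g\in T$ defines a morphism to $\mathbb P^1$. By uniqueness, $G_K$ acts semilinearly on $\Cc$. The inclusion $\Omega_0(T)\subseteq\Omega$ gives a fixed point $\xi\in\Cc(\Oo_\Omega)$.

Suppose that $\xi$ specializes to a node, with \'etale local equation $xy=\varpi^2$. The pair $x,y$ is determined up to units and order. If $v(x(\xi))\neq v(y(\xi))$, then no element of $G_K$ interchanges the branches. If the two values agree, we blow up the stable ideal $(x,y,\varpi)$. The new model is semistable, and $\xi$ specializes to a smooth point of it.

Now extend scalars along $\iota_0$ and let $G_K$ act diagonally. The generic fiber descends to a curve over $K$. The image $c$ of $\ol\xi$ under $\ol\iota$ satisfies the hypothesis of Lemma \ref{curve}. Hence some $K$-point $P$, which is not a pole of any $g\in T$, specializes to $c$. The map $g\mapsto g(P)$ proves the claim.
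\end{proof}

\begin{cor}\label{ec}
Let $K$ be a perfectoid field and $F$ a henselian valued extension of $K$. Assume that $k$ is existentially closed in $Fv$ and that $I_F\to I_K$ is surjective. Then $K$ is existentially closed in $F$ as a valued field.
\end{cor}

\begin{proof}
Let $K^*$ be an $|F|^+$-saturated ultrapower of $K$, with residue field $k^*$. There is a $k$-embedding $Fv\to k^*$. As $Fv/k$ is regular, it extends to a $\ol k$-embedding $\ol\iota$ of algebraic closures. We obtain a homomorphism
$$\psi:G_{K^*}\to H:=G_K\times_{G_k}G_{Fv}.$$
We first lift $\psi$ to $G_F$.

By hypothesis, the maps $G_F\to H$ and $P_F\to P_K$ are surjective. The surjection $I_F/P_F\to I_K/P_K$ of abelian profinite groups has a section, since its target is torsion-free. The section is $G_{Fv}$-equivariant, because this group acts by scalars. By Fact \ref{ram}, the map $G_F/P_F\to H/P_K$ therefore has a section. So $\psi$ lifts to $(G_F/P_F)\times_{H/P_K}H$. This is a quotient of $G_F$ by a pro-$p$ group and $\cd_p(G_{K^*})\leq1$, so $\psi$ lifts to $G_F$.

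Let $G_{K^*}$ act on $\ol F$ through such a lift. Proposition \ref{embed}, with $\Omega=\ol F$ and $\Omega_0=\ol K$, gives an equivariant $\ol K$-embedding $\ol F\to\ol{K^*}$. It maps $F$ into $K^*$.
\end{proof}

\section{Reduction to standard fields}\label{standard}

\subsection{Standard fields}

\begin{definition}\label{defstd}
Let $i\geq1$ and let $q>1$ be a power of $p$. Let $E$ be a complete discretely valued field with perfect residue field $k$ and uniformizer $t_1=\pi_0$. Choose $\pi_1,\pi_2,\ldots$ with
$$\pi_{m+1}^q+\pi_0\pi_{m+1}=\pi_m\ \text{ if }\operatorname{char}E=0,\qquad \pi_{m+1}^q=\pi_m\ \text{ if }\operatorname{char}E=p.$$
Let $t_2,\ldots,t_i$ be variables, and assign them values so that $v(t_1),\ldots,v(t_i)$ are $\Q$-linearly independent positive real numbers. The completion of
$$\bigcup_m E(\pi_m,t_2^{1/p^m},\ldots,t_i^{1/p^m})$$
is called a \emph{standard field of rank $i$} over $k$.
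\end{definition}

The polynomials defining the $\pi_m$ are Eisenstein. Modulo $\pi_0$, the valuation ring of $\bigcup_mE(\pi_m)$ is $k[t^{1/p^\infty}]/(t)$. It follows that a standard field is perfectoid, with residue field $k$ and value group $\bigoplus_j\Z[1/p]\,v(t_j)$. Its tilt is the completed perfection of $k(t_1,\ldots,t_i)$. In particular, a standard field of rank $1$ is an untilt of $k(\!(t^{1/p^\infty})\!)$.

The linear term in characteristic $0$ is there for the sake of the next lemma.

\begin{lem}\label{disjoint}
Let $K$ be a standard field of characteristic $0$, built from $E$ and $q$. Let $E'/E$ be a Galois extension of degree less than $q$. Then $I_K$ and $I_E$ have the same image in $\Gal(E'/E)$, and so do $P_K$ and $P_E$.
\end{lem}

\begin{proof}
Put $E_m=E^{ur}(\pi_m)$. If $\pi_{m+1}+\delta$ is another conjugate of $\pi_{m+1}$ over $E_m$, then
$$\delta^{q-1}+\sum_{0<j<q}\binom qj\pi_{m+1}^{q-j}\delta^{j-1}+\pi_0=0 .$$
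The coefficients in the sum have value greater than $v(\pi_0)$, so $v(\delta)=v(\pi_0)/(q-1)$. Hence $\delta$ has degree $q-1$ over $E_{m+1}$. The Galois action on the conjugates is thus doubly transitive, and $E_{m+1}/E_m$ has no proper intermediate fields. Its degree is $q$, so it is linearly disjoint from $E'E_m$. Therefore the inertia group of $\bigcup_mE(\pi_m)$ has the same image as $I_E$.

Each element of this inertia group extends to an element of $I_K$: we let it fix the $t_j^{1/p^m}$ for $j\geq2$ and pass to the completion. The claim about wild inertia follows by taking Sylow subgroups.
\end{proof}

\subsection{Embedding problems}
The following is a variant of a familiar property of Galois groups in characteristic $p$; compare \cite{Har}.

\begin{lem}\label{proper}
Let $K$ be a standard field and $G_K\to H$ a surjection whose kernel $N$ is an open subgroup of $I_K$. Let $\widetilde H\to H$ be a surjection whose kernel $Q$ is a finite $p$-group. Then $G_K\to H$ lifts to a surjection $G_K\to\widetilde H$.
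\end{lem}

\begin{proof}
By induction on $|Q|$, we may assume that $Q$ is a simple $\F_p[H]$-module. A lift $\rho$ exists because $\cd_p(G_K)\leq 1$. The submodule $\rho(N)$ is either $Q$, in which case we are done, or zero. In the second case, we multiply $\rho$ by a cocycle which is non-zero on $N$. So it suffices to show that $H^1(G_K,Q)\to H^1(N,Q)$ is non-zero. Suppose that it vanishes.

By tilting, $G_K=G_\Lambda$, where $\Lambda$ is the completion of $k(t_1,\ldots,t_i)$. The fixed field $\Lambda'$ of $N$ in $\Lambda^{sep}$ is finite over $\Lambda\ol k$. By Hilbert 90, the $\Lambda$-vector space $D=(Q\otimes\Lambda^{sep})^{G_\Lambda}$ is non-zero, and it lies in $Q\otimes\Lambda'$. The Artin-Schreier sequence attaches a class in $H^1(G_\Lambda,Q)$ to each element of $D$. These classes vanish on $N$. Hence, in an $\F_p$-basis of $Q$, every coordinate of every element of $D$ has the form $z^p-z$ with $z\in\Lambda'$. Thus there is $b\in\Lambda'^\times$ such that
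$$bt_1^{-j}=z_j^p-z_j\qquad\text{with }z_j\in\Lambda',\text{ for all }j\in\N .$$

The derivation $\partial=t_1\,\partial/\partial t_1$ satisfies $v(\partial z)\geq v(z)$ on $\Lambda\ol k$. Computing in a basis, we see that its extension to $\Lambda'$ satisfies $v(\partial z)\geq v(z)-c$ for a constant $c$. Now
$$(\partial b-jb)\,t_1^{-j}=-\partial z_j .$$
Let $j\to\infty$ in a class modulo $p$ for which $\partial b-jb\neq0$. The left side has value $-jv(t_1)$ plus a constant. The right side has value at least $-jv(t_1)/p$ minus a constant. This is a contradiction.
\end{proof}

Let $K$ be any perfectoid field with residue field $k$. It contains a canonical copy of $E_0$, where $E_0=W(k)[1/p]$ in characteristic $0$ and $E_0=k$ in characteristic $p$. We regard $\ol{E_0}$ as a subfield of all the algebraic closures below.

\begin{lem}\label{imitate}
Suppose that $i\geq 1$ and $r(K)\leq i$. Let $L/K$ and $E'/E_0$ be finite Galois extensions with $E'\subseteq L$. Then there are a standard field $K_0\supseteq E_0$ of rank $i$ over $k$ and a surjection
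$$\rho:G_{K_0}\to\Gal(L/K)$$
which is compatible with the actions on $E'$ and maps $I_{K_0}$ onto the inertia group. We can arrange that $K_0$ contains any given finite subextension of $K/E_0$.
\end{lem}

\begin{proof}
Choose an ordered abelian group $\Delta$, a direct sum of $i$ subgroups of $\Q$, such that $\Gamma'=\Delta\oplus\Gamma$ satisfies $\dim\Gamma'/\ell\Gamma'=i$ for all $\ell\neq p$. Let $K'$ be the Hahn series field $K(\!(\Delta)\!)$ with the composite valuation. It is henselian, with residue field $k$ and value group $\Gamma'$, and $I_{K'}\to I_K$ is surjective. Let $N$ be the prime-to-$p$ part of $[L:K][E':E_0]$. Then $\Gamma'/N\Gamma'\cong(\Z/N)^i$.

Take $s_1,\ldots,s_i\in K'$ whose values form a basis of $\Gamma'/N\Gamma'$, and take a standard field $K_0$ of rank $i$ over $k$. By acting on chosen roots $s_j^{1/N}$ and $t_j^{1/N}$ respectively, both $G_{K'}$ and $G_{K_0}$ surject onto
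$$T=\mu_N^i\rtimes G_k .$$
In characteristic $p$, we make these choices arbitrarily and put $H=T$.

In characteristic $0$, we also have to match the actions on $E'$. Let $K_a=K'\cap\ol{E_0}$. The map $G_{K'}\to G_{K_a}$ is surjective and the residue fields agree, so $P_{K'}\to P_{K_a}$ is surjective. Hence, for every sufficiently large finite subextension $E$ of $K_a/E_0$, the groups $P_{K'}$ and $P_E$ have the same image $P$ in $A=\Gal(E'E/E)$. Fix such an $E$ and a uniformizer $\varpi$ of it.

We can choose the basis so that $v(\varpi)\equiv m\,v(s_1)$ modulo $N\Gamma'$, for some $m\mid N$. After multiplying $\varpi$ by a unit of $W(k)$, Hensel's lemma gives $\varpi=s_1^mz^N$ with $z\in K'$. Put $\varpi^{1/N}=(s_1^{1/N})^mz$ and let $t_1^{1/N}\in\ol{E_0}$ be an $m$-th root of this element. Thus $t_1^m=\varpi$. We build $K_0$ from $E(t_1)$, with $q>[E':E_0]$.

The fixed field of $P$ lies in $E^{ur}(\varpi^{1/N})$. By our choice of roots, the maps from $G_{K'}$ and $G_{K_0}$ to $A/P$ factor through one and the same map $T\to A/P$. So both groups map to
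$$H=T\times_{A/P}A .$$
Both maps are surjective, since wild inertia maps onto $P$ in each case. For $K'$ this is the choice of $E$. For $K_0$ it follows from Lemma \ref{disjoint}, as $E(t_1)/E$ is tame.

In either characteristic, let $\widetilde H$ be the image of $G_{K'}$ in $H\times\Gal(L/K)$. The tame inertia group of $L/K$ is killed by $N$, so the kernel of $\widetilde H\to H$ is a finite $p$-group. By Lemma \ref{proper}, the map $G_{K_0}\to H$ lifts to a surjection $G_{K_0}\to\widetilde H$. This is a map over $G_k$, so it carries $I_{K_0}$ onto the image of $I_{K'}$. We take $\rho$ to be its second component.
\end{proof}

\subsection{The reduction theorem}

\begin{thm}\label{reduction}
Let $K$ be a perfectoid field with residue field $k$, and let $i\geq1$ satisfy $r(K)\leq i$. Then $K$ is existentially closed in an ultraproduct of standard fields of rank $i$ over $k$, of the same characteristic as $K$. The factors can be taken to contain any given finite subextension of $K/E_0$.
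\end{thm}

\begin{proof}
The pairs $\alpha=(L,E')$ of Lemma \ref{imitate} form a directed set. For each of them, choose $K_\alpha$ and $\rho_\alpha$ as in that lemma. Let $K_1$ be the ultraproduct of the $K_\alpha$ along an ultrafilter containing all final segments.

Fix $L$. For almost all $\alpha$, the map $\rho_\alpha$ determines a Galois extension of $K_\alpha$ with group $\Gal(L/K)$ and with the same inertia group as $L/K$. Their ultraproduct is such an extension of $K_1$. Letting $L$ vary, we get a homomorphism $\rho:G_{K_1}\to G_K$ which maps $I_{K_1}$ onto $I_K$ and is compatible with the actions on $\ol{E_0}$. All of this persists when we replace $K_1$ by a $|K|^+$-saturated ultrapower.

Let $G_{K_1}$ act on $\ol K$ through $\rho$. The fields $\ol{E_0}$ and $\ol K$ have the same residue field, so Proposition \ref{embed} gives an equivariant $\ol{E_0}$-embedding $\ol K\to\ol{K_1}$. It makes $K$ a valued subfield of $K_1$, with restriction map $\rho$. The residue field of $K_1$ is an ultrapower of $k$. We conclude from Corollary \ref{ec}.
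\end{proof}

\section{Perfectoid $C_i$ fields}\label{Ci}

\subsection{Counting digits}\label{digits}
In this subsection and the next, $K$ is a standard field of rank $i$ over $k$, and $f$ is an anisotropic form of degree $d$ in $n$ variables over $K$. We bound $n$.

The inequality \eqref{ineq} survives small changes in the coefficients of $f$. After such a change and a scaling, we may assume that they lie in
$$R=\Oo_{E(\pi_m)}[t_2^{1/p^m},\ldots,t_i^{1/p^m}]$$
for some $m$. From now on we write $t_1,\ldots,t_i$ for $\pi_m,t_2^{1/p^m},\ldots,t_i^{1/p^m}$.

Let $\mathbf C$ be the completion of $\ol K$, and let $\breve R\subseteq\mathbf C$ be the ring of all series
$$\sum_{\alpha\in\N^i}[a_\alpha]\,t^\alpha\qquad(a_\alpha\in\ol k).$$
This is a complete noetherian local ring containing $R$. The \emph{digits} $a_\alpha$ are unique, and $G_K$ acts on $\breve R$ through its action on them. The digits of a sum or product are polynomials over $k$ in $p$-power roots of the digits of the operands. Such roots have no effect on the Zariski topology.

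Put $\mathfrak a_M=\{x\in\breve R:v(x)\geq M\}$. We view $\breve R/\mathfrak a_M$ as an affine space over $\ol k$, of dimension
$$\lambda(M)=\#\{\alpha:v(t^\alpha)<M\}\sim c_0M^i\qquad(M\to\infty),$$
where $c_0>0$ is a constant.

\begin{prop}\label{easy}
If $k$ is algebraically closed, then $n\leq d^i$. If $K$ has characteristic $p$ and $k$ is $C_j$, then $n\leq d^{i+j}$.
\end{prop}

\begin{proof}
The first assertion follows by Lang's argument. In this case $\breve R\subseteq K$. The condition $f(x)\in\mathfrak a_M$ defines a closed subset of $(\breve R/\mathfrak a_M)^n$ by $\lambda(M)$ equations. This subset contains $0$, so its codimension is at most $\lambda(M)$. By \eqref{ineq}, it lies in the subspace $v(x)\geq(M-C)/d$. Hence $n\lambda((M-C)/d)\leq\lambda(M)$, and we let $M\to\infty$.

For the second assertion, the fraction field of $R$ can be replaced by the perfection of $k(t_1,\ldots,t_i)$, which is also dense in $K$. That field is $C_{i+j}$ by the transition theorem of Lang and Nagata \cite{Lang,Nag}.
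\end{proof}

\subsection{PAC residue fields}
When $k$ is not algebraically closed, the component used above need not be defined over $k$. We get around this at the price of one more variable $u$.

\begin{definition}
A \emph{family} is a subset $V\subseteq\breve R[\![u]\!]^n$ which, for some $N$, is the preimage of an irreducible closed subset of $(\breve R[u]/(\mathfrak a_N,u^N))^n$ containing $0$. The codimension of that subset does not depend on $N$ and is written $\codim V$.

For $g\in\ol K[X_1,\ldots,X_n]$ and $\beta\in\R$, let $o_V(g,\beta)\in\N\cup\{\infty\}$ be the largest $e$ with the following property: for all $x\in V$, the first $e$ coefficients of $g(x)\in\mathbf C[\![u]\!]$ have value greater than $\beta$.
\end{definition}

The coefficients of $g(x)$ lie in the $\breve R$-module $\mathcal M_g\subseteq\mathbf C$ generated by the coefficients of $g$. Let $\mathcal M_{g,\beta}$ be its quotient by the elements of value greater than $\beta$. This module has finite length, which has two consequences. First, the set $\Gamma_g$ of values of non-zero elements of $\mathcal M_g$ has only finitely many elements below any bound. Second, the vanishing in $\mathcal M_{g,\beta}$ of a given coefficient of $g(x)$ is a closed condition on finitely many digits of $x$.

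\begin{lem}\label{fusion}
Given families $V_1,\ldots,V_h$, there is a family $V$ with
$$\codim V=\sum_j\codim V_j\qquad\text{and}\qquad o_V\geq\sum_j o_{V_j}.$$
\end{lem}

\begin{proof}
Choose $N$ which works for all the $V_j$, and put $B=\breve R/\mathfrak a_N$. Let $\mathbf A$ be the affine space of $n$-tuples of polynomials in $B[u]$ of degree less than $hN$. Fix distinct $a_1,\ldots,a_h\in\ol k$, and put $b_j=[\epsilon a_j]$ for $\epsilon\in\ol k$.

For $\epsilon\neq0$, the differences of the $b_j$ are units. By the Chinese remainder theorem, the map
$$(\epsilon,x)\mapsto\bigl(\epsilon,\ x(b_1+u),\ldots,x(b_h+u)\bigr)$$
is a homeomorphism from $\mathbb G_m\times\mathbf A$ onto $\mathbb G_m\times(B[u]/u^N)^{nh}$. The preimage $W$ of $\mathbb G_m\times\prod_jV_j$ is irreducible, of codimension $\sum_j\codim V_j$. Its closure in $\mathbb A^1\times\mathbf A$ contains $(0,0)$. Take an irreducible component through $0$ of the fiber of this closure over $\epsilon=0$. It has codimension $\sum_j\codim V_j$ in $\mathbf A=(B[u]/u^{hN})^n$, and it defines a family $V$.

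Fix $g$, $\beta$ and integers $0\leq e_j\leq o_{V_j}(g,\beta)$. Fix also $y\in\mathfrak a_N[u]^n$ and $y'\in\breve R[u]^n$. For $x\in\mathbf A$, let $\tilde x\in\breve R[u]^n$ be the lift whose further digits vanish, and put
$$x_\epsilon=\tilde x+y+y'\prod_j(u-b_j)^N .$$
If $(\epsilon,x)\in W$, then $x_\epsilon(b_j+u)\in V_j$ for each $j$. So the image of $g(x_\epsilon)$ in $\mathcal M_{g,\beta}[u]$ is divisible by each $(u-b_j)^{e_j}$, and hence by their product. As the product is monic, this is a closed condition on $(\epsilon,x)\in\mathbb A^1\times\mathbf A$. It therefore holds on the closure of $W$. At $\epsilon=0$, it says that the image of $g(x_0)$ is divisible by $u^{\sum e_j}$. Every polynomial element of $V$ has the form $x_0$, so $o_V(g,\beta)\geq\sum_je_j$.
\end{proof}

\begin{prop}\label{PAC}
If $k$ is PAC, then $n\leq d^{i+1}$.
\end{prop}

\begin{proof}
Suppose that $n>d^{i+1}$. Put
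$$\Phi(M)=\sum_\alpha\max(M-v(t^\alpha),0)\sim\frac{c_0}{i+1}M^{i+1},$$
and fix a large integer $M$ such that
\begin{equation}\label{choice}
n\,\Phi\bigl((M-C)/d\bigr)>\Phi(M)+\lambda(M).
\end{equation}
We will construct an extension of $K$ to which Corollary \ref{ec} applies and in which \eqref{ineq} fails.

\emph{Averaging over conjugates.} Consider the $x$ such that, for every $j$, the coefficient of $u^j$ in $f(x)$ has value at least $M-j$. They are defined by at most $\Phi(M)+\lambda(M)$ equations. Let $V^0$ be an irreducible component through $0$. Then
$$\codim V^0\leq\Phi(M)+\lambda(M)\qquad\text{and}\qquad o_{V^0}(f,\beta)\geq M-\beta .$$
A family has only finitely many conjugates under $G_K$. Let $V^{m+1}$ be obtained by applying Lemma \ref{fusion} to the $h_m$ conjugates of $V^m$. Put $L_m=h_0\cdots h_{m-1}$ and $o_m=o_{V^m}/L_m$. Note that $\codim V^m=L_m\codim V^0$.

Let $\ol o_m(g,\beta)$ be the average of $o_m(\,\cdot\,,\beta)$ over the finite orbit $G_K\,g$. By Lemma \ref{fusion}, we have
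$$o_{m+1}(\sigma g,\beta)\geq\ol o_m(g,\beta)\qquad\text{for all }\sigma\in G_K .$$
Thus $\ol o_m(g,\beta)$ increases to a limit $o(g,\beta)\in[0,\infty]$, and the function $o$ is $G_K$-invariant. The finitely many numbers $o_{m+1}(\sigma g,\beta)$ are at least $\ol o_m(g,\beta)$ and have average $\ol o_{m+1}(g,\beta)$. Hence $o_m(g,\beta)\to o(g,\beta)$ as well.

Since $f$ is invariant, we have
\begin{equation}\label{of}
o(f,\beta)\geq M-\beta .
\end{equation}
On any family $V$, the $\alpha$-th digit vanishes in each of the first $o_V(X_l,v(t^\alpha))$ coefficients of $x_l$. Counting these conditions on $V^m$ and passing to the limit, we get
\begin{equation}\label{oX}
\sum_{l=1}^n\sum_\alpha o(X_l,v(t^\alpha))\leq\Phi(M)+\lambda(M).
\end{equation}

\emph{The limit valuation.} For $s>0$, put
$$\nu_s(g)=\min_{\beta\in\R}\bigl(s\beta+o(g,\beta)\bigr).$$
The function $o(g,\cdot)$ is non-increasing and changes only at points of $\Gamma_g$. So the minimum, when finite, is attained at finitely many $\beta$, all in $\Gamma_g$.

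We claim that $\nu_s$ is a valuation on $\ol K[X]$, possibly with a non-zero kernel. For a fixed $x$, write $g(x)=\sum_j c_ju^j$. Then $g\mapsto\min_j(sv(c_j)+j/L_m)$ is the pullback of a Gauss valuation. Its minimum over $x\in V^m$ is attained on a non-empty open subset of $V^m$. As $V^m$ is irreducible, this minimum is again a valuation. It equals $\min_\beta(s\beta+o_m(g,\beta))$, which tends to $\nu_s(g)$. This proves the claim.

The kernel $\mathfrak p$ of $\nu_s$ does not depend on $s$. For $g\notin\mathfrak p$, let $\beta(g)$ be the least $\beta$ at which the minimum defining $\nu_1(g)$ is attained. For $s>1$ close to $1$, we have $\nu_s(g)=\nu_1(g)+(s-1)\beta(g)$. Therefore
$$\mu(g)=(\nu_1(g),\beta(g))$$
defines a valuation on $\widetilde F=\mathrm{Frac}(\ol K[X]/\mathfrak p)$, with values in $\R^2$ ordered lexicographically. It is $G_K$-invariant, and it extends $v$ in the sense that $\mu(c)=(v(c),v(c))$ for $c\in\ol K^\times$.

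\emph{The action of inertia.} Let $\sigma\in I_K$ and $g\notin\mathfrak p$, and put $\beta=\beta(g)$. The residue of $\sigma c/c$ is the same root of unity for all $c\in\mathbf C$ of value $\beta$. Let $\zeta$ be its Teichm\"uller representative, and put $g'=\sigma g-\zeta g$. Since $\sigma$ fixes $\breve R$ pointwise, the coefficients of $g'(x)$ are the elements $\sigma c_j-\zeta c_j$. Such an element has value at least $v(c_j)$, with strict inequality if $v(c_j)=\beta$.

It follows that $o(g',\cdot)\geq o(g,\cdot)$. It also follows that, for $\beta^-$ slightly smaller than $\beta$,
$$o(g',\beta)\geq o(g,\beta^-)>\nu_1(g)-\beta .$$
Hence $\mu(g')>\mu(g)$. So $\sigma g/g$ has residue $\ol\zeta$, and this residue depends only on $\mu(g)$. We deduce that $I_K$ acts trivially on the residue field of $\widetilde F$.

\emph{Conclusion.} The extension $\widetilde F/\widetilde F^{G_K}$ is Galois with group $G_K$. We have shown that its decomposition group is $G_K$ and that its inertia group contains $I_K$. Let $F$ be the henselization of $\widetilde F^{G_K}$. Then $I_F\to I_K$ is surjective. The residue field $Fv$ is fixed by $G_K$, so it is a regular extension of the perfect field $k$. A PAC field is existentially closed in its regular extensions (\S 11.3 \cite{FJ}). By Corollary \ref{ec}, the inequality \eqref{ineq} therefore holds in $F$.

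Let $x\in F^n$ be the image of $(X_1,\ldots,X_n)$. By \eqref{of}, we have $\nu_1(f)\geq M$. If $\nu_1(X_l)\geq(M-C)/d$ held for all $l$, then the left side of \eqref{oX} would be at least $n\Phi((M-C)/d)$, against \eqref{choice}. So $x\neq0$ and
$$d\min_l\nu_1(X_l)+C<M\leq\nu_1(f).$$
This contradicts \eqref{ineq} in $F$.
\end{proof}

\subsection{Perfectoid $C_i$ transfer}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
For standard fields of rank $i$, the three assertions are Propositions \ref{easy} and \ref{PAC}. Each property $C_m$ passes to ultraproducts and to existentially closed subfields. The general case thus follows from Theorem \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The hypotheses and the cohomological dimension are unchanged by tilting. So it suffices to show that $K$ is $C_i$ if and only if $\cd(K)\leq i$. For $i=0$, both conditions say that $K$ is algebraically closed. Assume that $i\geq1$.

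Put $e=0$ if $k$ is algebraically closed and $e=1$ if $k$ is pseudo-finite. By Facts \ref{ram} and \ref{perf}, we have $\cd_p(K)\leq1$ and $\cd_\ell(K)=\dim\Gamma/\ell\Gamma+e$ for $\ell\neq p$. Since $\Gamma$ is $p$-divisible, $\cd(K)\leq i$ is equivalent to $r(K)+e\leq i$. This inequality implies that $K$ is $C_i$, by Theorem \ref{main}. When $e=1$, we use here that $r(K)\geq1$.

Conversely, suppose that $\dim\Gamma/\ell\Gamma\geq m$, where $m+e>i$. Take $a_1,\ldots,a_{\ell^m}\in K^\times$ with distinct values modulo $\ell\Gamma$. Let $g$ be $X^\ell$ if $e=0$, and the norm form of the unramified extension of degree $\ell$ if $e=1$. The form $g$ is anisotropic, and its non-zero values have valuation in $\ell\Gamma$. Hence $\sum_ja_j\,g(\mathbf X_j)$ is an anisotropic form of degree $\ell$ in $\ell^{m+e}$ variables, and $K$ is not $C_i$.
\end{proof}

\begin{cor}\label{finite}
Let $K$ be a perfectoid field with finite residue field, and let $i\geq1$ satisfy $r(K)\leq i$. A form of degree $d$ in more than $d^{i+1}$ variables over $K$ has a non-trivial zero in an unramified extension of $\ell$-power degree, for each prime $\ell$. In particular, the corresponding hypersurface has a zero-cycle of degree one.
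\end{cor}

\begin{proof}
Let $K_\infty/K$ be the unramified $\Z_\ell$-extension. Its completion is perfectoid. Its residue field is an infinite algebraic extension of $\F_p$, hence PAC (\S 11.2 \cite{FJ}). By Theorem \ref{main}(ii), the form has a non-trivial zero over the completion. By Fact \ref{MB}, it has one over $K_\infty$.
\end{proof}

\subsection{Rationally connected varieties}\label{RC}

\begin{proof}[Proof of Theorem \ref{LM}]
Suppose that $r(K)\geq2$. For some $\ell\neq p$, the proof of Theorem \ref{transfer} gives an anisotropic diagonal form of degree $\ell$ in $\ell^2$ variables, so $K$ is not $C_1$. Two elements with independent values in $\Gamma/\ell\Gamma$ also define a cyclic division algebra of degree $\ell$. Its Severi-Brauer variety has no rational point, so $K$ is not geometrically $C_1$.

Suppose now that $r(K)\leq1$. Then $K$ is $C_1$ by Theorem \ref{main}. By Theorem \ref{reduction}, it is existentially closed in an ultrapower of $k(\!(t^{1/p^\infty})\!)$. As in \S 3.3 \cite{K2}, the latter field is elementarily equivalent to the perfect hull of $k(t)^h$ (Corollary 5.2.2 \cite{JK}), which is geometrically $C_1$ by de Jong-Starr \cite{dJS}. Being geometrically $C_1$ is an elementary property (Proposition 3.1.5 \cite{K1}), and it clearly passes to existentially closed subfields.
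\end{proof}

\begin{cor}\label{kartas}
Let $d\in\N$.
\begin{enumerate}[label=(\roman*)]
\item There is a finite totally ramified extension $E/\Q_p$ such that every perfectoid field $K\supseteq E$ with residue field $\F_p$ and $r(K)\leq1$ is $C_2(d)$.
\item There is a finite extension $E/\Q_p^{ur}$ such that every perfectoid field $K\supseteq E$ with residue field $\ol\F_p$ and $r(K)\leq1$ is geometrically $C_1$ up to dimension $d$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $E$ from the theorem of Kartas quoted in the introduction. By Theorem \ref{reduction}, $K$ is existentially closed in an ultraproduct of untilts of $k(\!(t^{1/p^\infty})\!)$ containing $E$. Both properties are expressed by $\forall\exists$-sentences; for the second, see \S 3.1 \cite{K2}.
\end{proof}

\begin{rem}\label{conj}
Conjecture 1 of \cite{K2} predicts that, over any discrete valuation ring, the special fiber of a degeneration of smooth projective separably rationally connected varieties receives a morphism from such a variety. This needs a restriction on the residue field. Over $R=\Z[a_0,\ldots,a_p]_{(p)}$, the hypersurface $\sum_ja_jX_j^p=0$ in $\mathbb P^p_R$ has a smooth Fano generic fiber. The $a_j$ are linearly independent over the $p$-th powers of the separable closure of the residue field. So the special fiber has no separable points, and no non-empty smooth variety maps to it. For perfect residue fields, we neither prove nor disprove the conjecture.
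\end{rem}

\begin{thebibliography}{Tem2}

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.

\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. 270 (1985).

\bibitem[CK]{CK} C. C. Chang and H. J. Keisler, \emph{Model theory}, 3rd ed., North-Holland, 1990.

\bibitem[dJS]{dJS} A. J. de Jong and J. Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. 125 (2003).

\bibitem[FJ]{FJ} M. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[GK]{GK} F. Gambardella and K. Kartas, \emph{Transfer principles and the Kato-Kuzumaki conjecture}, arXiv:2603.01815.

\bibitem[Gre]{Gre} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).

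\bibitem[Har]{Har} D. Harbater, \emph{Embedding problems with local conditions}, Israel J. Math. 118 (2000).

\bibitem[JK]{JK} F. Jahnke and K. Kartas, \emph{Beyond the Fontaine-Wintenberger theorem}, J. Amer. Math. Soc. 38 (2025).

\bibitem[K1]{K1} K. Kartas, \emph{On geometrically $C_1$ fields}, arXiv:2407.19986.

\bibitem[K2]{K2} K. Kartas, \emph{Perfectoid $C_i$ transfer}, arXiv:2504.14719.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties}, Israel J. Math. 162 (2007).

\bibitem[KPR]{KPR} F.-V. Kuhlmann, M. Pank and P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. 55 (1986).

\bibitem[Kuh]{Kuh} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016).

\bibitem[Lan]{Lang} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952).

\bibitem[MB]{MB} L. Moret-Bailly, \emph{An extension of Greenberg's theorem to general valuation rings}, Manuscripta Math. 139 (2012).

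\bibitem[Mus]{Mus} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Nag]{Nag} M. Nagata, \emph{Note on a paper of Lang concerning quasi algebraic closure}, Mem. Coll. Sci. Univ. Kyoto Ser. A 30 (1957).

\bibitem[Sch]{Sch} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tem1]{Tem1} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. 19 (2010).

\bibitem[Tem2]{Tem2} M. Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013).

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\end{thebibliography}
\end{document}
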